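\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,a4wide}

\newtheorem{theor}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}_p}

\title{Dimensions without universally perfect lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice is universally perfect if each of its layers is a spherical $4$-design. Coulangeon showed that such lattices give local minima of Epstein's zeta function and of the height of flat tori. We prove that there is no universally perfect lattice of dimension $n>1$ when $n+2$ is prime. This is a case of a general arithmetic condition on the dimension of a lattice whose layers are $t$-designs, with no assumption on the level or the automorphism group. The condition implies that $t=O((\log n)^{2.1})$ in almost all dimensions and that $t\leq 11$ for $2\leq n<120$. It also gives the largest possible $t$ in dimensions $8$, $16$, $24$, $32$, $48$, $56$, $72$ and $80$. By the same method, a lattice which is critical for Epstein's zeta function at all large $s$ is similar to an integral lattice whose determinant has no prime factor greater than $n+1$.
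\end{abstract}

\maketitle

\section*{Introduction.}
A finite subset of a sphere is a \textit{$t$-design} if every polynomial of degree at most $t$ has the same mean on the subset as on the sphere. The \textit{layers} of a lattice $L\subset\R^n$ are the non-empty sets
\[
L_m=\{x\in L\mid x\cdot x=m\},\qquad m>0.
\]
Their design properties control the variation with $L$ of the Epstein zeta function
\[
\zeta(L,s)=\sum_{x\in L\setminus\{0\}}(x\cdot x)^{-s}.
\]
By a theorem of Delone and Ryshkov \cite{DR}, $L$ is a strict local minimum among lattices of its covolume for all large $s$ exactly when it is perfect and all its layers are $2$-designs. Coulangeon \cite{Cou}, extending work of Sarnak and Str\"ombergsson \cite{SS}, proved more when all layers are $4$-designs. In that case $L$ is a strict local minimum for every $s>\frac n2$, and the torus $\R^n/L^*$ is a strict local minimum of the height. Lattices with this property are called \textit{universally perfect}.

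They include $\mathbb E_8$ and the Leech lattice, now known to be global minima \cite{CKMRV}, and $\mathbb D_4$, for which global minimality is the subject of the recent preprint \cite{LW}. The situation is less clear in dimensions with no universally perfect lattice, a difficulty raised in \cite[\S 5]{Cou} for $n=3,5,9$. In dimension $9$, for instance, Gargava \cite{Ga} has found that the densest lattice does not minimize the height.

In which dimensions do universally perfect lattices exist? The Barnes--Wall lattices show that there are infinitely many such dimensions. The non-existence results known to us come from classifications carried out one dimension at a time. Dimensions $3$, $5$, $9$, $11$ are excluded in \cite{V}, and $13$, $15$ in \cite{NNV}; as far as we recall, dimension $17$ was treated in Nossek's thesis. Our first theorem excludes infinitely many dimensions.

\begin{theor}\label{mt}
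Let $n>1$ be such that $n+2$ is prime. Then there is no universally perfect lattice of dimension $n$. In fact, every lattice of dimension $n$ has infinitely many layers which are not $4$-designs.
\end{theor}

To the best of our knowledge this problem goes back to Venkov, together with the observation that the theta series of such a lattice would be a $p$-th power modulo $p=n+2$; see Nebe's survey \cite{N}. The first layer alone gives no obstruction, since the minimal vectors of the $21$-dimensional lattice $K'_{21}$ form a $4$-design \cite{V}.

Theorem \ref{mt} follows from a statement about designs of any strength.

\begin{theor}\label{general}
Let $L$ be a lattice of dimension $n\geq2$ all of whose layers are $2j$-designs. Let $p$ be an odd prime such that
\[
p<2j\qquad\text{or}\qquad p\mid n(n+2)\cdots(n+2j-2).
\]
Then $n=cp+b(p-1)$ for some integers $b,c\geq0$.
\end{theor}

Write $T(n)$ for the supremum of the $t$ such that some lattice of dimension $n$ has only $t$-designs as layers. Theorem \ref{general} determines $T(n)$ in many of the dimensions where exceptional lattices are known. For example, $T(24)=T(48)=T(72)=11$. For a typical dimension it gives the following bound.

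\begin{theor}\label{almost}
There are constants $C,\delta>0$ such that $T(n)\leq C(\log n)^{2.1}$ for all but $O(X/(\log X)^{\delta})$ integers $n\leq X$.
\end{theor}

Our last theorem concerns the weaker condition of Delone and Ryshkov. If a finite absolutely irreducible group acts on a primitive integral lattice, then the primes dividing the determinant divide the order of the group \cite{F}. They are therefore at most $n+1$. We show that this bound needs no group.

\begin{theor}\label{det}
Let $L$ be a lattice of dimension $n$ all of whose layers are $2$-designs. Then $L$ is similar to an integral lattice whose determinant has no prime factor greater than $n+1$. In particular this holds for any lattice which is a critical point of $\zeta(\cdot,s)$, at fixed covolume, for arbitrarily large $s$.
\end{theor}

The design identities force the theta series of $L$, reduced modulo $p$, to be a power series in $q^p$. When the level is prime to $p$, Katz's theorem on the operator $q\frac{d}{dq}$ then restricts the weight. The difficulty is that we have no control on the level, which may be divisible by a high power of $p$. We remove $p$ from the level by realizing $L$ as the fixed lattice of an automorphism of $p$-power order of a larger lattice. This multiplies the weight by at most $p^e$, where $p^e$ is the exponent of the $p$-part of $L^*/L$. The design identities, tested against vectors of $L^*$, gain exactly the same factor, so the two effects cancel.

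Section \ref{basics} contains the facts we need about designs and modular forms. The congruence for theta series is established in Section \ref{theta}, and Theorems \ref{mt}, \ref{general} and \ref{det} are proved in Section \ref{proof}. Section \ref{ex} treats particular dimensions, and Section \ref{large} contains the proof of Theorem \ref{almost}.

\subsection*{Notation}
All lattices are Euclidean, and $L^*$ is the dual of $L$. We put $a_m=|L_m|$. A lattice is \textit{integral} if its Gram matrix has integer entries, and \textit{primitive} if moreover these entries have no common factor. The determinant of this matrix is $\det L$. The theta series of an integral lattice is
\[
\theta_L=\sum_{x\in L}q^{x\cdot x}=1+\sum_{m\geq1}a_mq^m,\qquad q=e^{2\pi i\tau}.
\]
The letter $p$ denotes an odd prime, $\ord$ is the $p$-adic valuation, and $\Z_{(p)}$ is the ring of rational numbers with denominator prime to $p$.

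\section{Basics.}\label{basics}

\subsection{Spherical designs.}
A finite subset of a sphere centred at $0$ is a $t$-design if and only if every homogeneous harmonic polynomial of degree $1,\dots,t$ sums to zero on it \cite{V}. The mean of $x_1^{2h}$ on the unit sphere of $\R^n$ is
\[
\kappa_h=\frac{1\cdot3\cdots(2h-1)}{n(n+2)\cdots(n+2h-2)}.
\]
Hence, if $L_m$ is a $2j$-design, then
\begin{equation}\label{venkov}
\sum_{x\in L_m}(x\cdot y)^{2h}=\kappa_h\,a_m\,m^h\,(y\cdot y)^h\qquad(y\in\R^n,\ 1\leq h\leq j).
\end{equation}
The left-hand side is an integer when $y\in L^*$. The next two lemmas are standard.

\begin{lemma}\label{rational}
If one layer of $L$ is a $2$-design, then $L$ and $L^*$ are each similar to a primitive integral lattice.
\end{lemma}

\begin{proof}
Polarizing \eqref{venkov} with $h=1$ shows that $\frac{ma_m}{n}\,y\cdot y'\in\Z$ for all $y,y'\in L^*$. So the Gram matrix of $L^*$ is proportional to a rational matrix, and so is its inverse.
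\end{proof}

\begin{lemma}\label{dual}
If all but finitely many layers of $L$ are $t$-designs, then all layers of $L$ and of $L^*$ are $t$-designs.
\end{lemma}

\begin{proof}
Let $P$ be harmonic and homogeneous of degree $k$, with $1\leq k\leq t$. Poisson summation gives a constant $C\neq0$ such that, for $u>0$,
\[
\sum_{x\in L}P(x)e^{-\pi u\,x\cdot x}=C\,u^{-k-n/2}\sum_{y\in L^*}P(y)e^{-\pi\,y\cdot y/u}.
\]
The left-hand side is a finite sum of exponentials, hence an entire function of $u$. Since $P(0)=0$, the right-hand side tends to $0$ faster than any power of $u$ as $u\to0^+$. Both sides therefore vanish identically, and $P$ sums to zero on each layer of $L$ and of $L^*$.
\end{proof}

\subsection{Lattices at an odd prime.}\label{local}
Let $L$ be integral of dimension $n$. As $p$ is odd, $L\otimes\Z_{(p)}$ has an orthogonal basis $v_1,\dots,v_n$. After clearing denominators we may assume that the $v_i$ lie in $L$. The index
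\[
d=[L:\Z v_1\oplus\dots\oplus\Z v_n]
\]
is then prime to $p$. Write $v_i\cdot v_i=p^{e_i}u_i$, where $u_i$ is a positive integer prime to $p$, and order the basis so that $e_1\leq\dots\leq e_n$. We call $e_1,\dots,e_n$ the \textit{exponents} of $L$ at $p$, and set
\begin{equation}\label{weight}
e=e_n,\qquad w=p^{e_1}+\dots+p^{e_n}.
\end{equation}
The prime $p$ divides $\det L$ if and only if $e\geq1$. If $L$ is primitive, then $e_1=0$.

Since $dL\subset\bigoplus\Z v_i$, the pairwise orthogonal vectors
\begin{equation}\label{dualvec}
y_i=\frac{d\,v_i}{v_i\cdot v_i}\qquad\text{satisfy}\qquad y_i\in L^*,\quad \ord(y_i\cdot y_i)=-e_i .
\end{equation}
They form a basis of $L^*\otimes\Z_{(p)}$. It follows that the primitive integral lattice similar to $L^*$ has exponents $e-e_n,\dots,e-e_1$.

\subsection{Modular forms modulo $p$.}
Let $N\geq3$ be prime to $p$, and fix a primitive $N$-th root of unity in $\overline{\F}_p$. Let $R=\bigoplus_{k\geq0}R_k$ be the graded ring of modular forms of full level $N$ over $\overline{\F}_p$, in the sense of Katz \cite{K1,K2}. A form of given weight is determined by its $q$-expansion at infinity. The Hasse invariant $A\in R_{p-1}$ has $q$-expansion $1$. By the $q$-expansion principle \cite[\S1.6]{K1}, a classical holomorphic form of weight $k$ on $\Gamma_1(N)$ with expansion in $\Z[[q]]$ reduces to an element of $R_k$. We shall use the following parts of the main theorem of \cite{K2}, which holds in every characteristic not dividing $N$.

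\begin{theo}[Katz \cite{K2}]
There is a derivation $\vartheta$ of $R$ which raises weights by $p+1$ and acts on $q$-expansions as $q\frac{d}{dq}$. It has the following properties.
\begin{enumerate}
\item[(a)] If $f\in R_k$ is not divisible by $A$, and $p\nmid k$, then $\vartheta f\neq0$.
\item[(b)] If $f\in R_{pk}$ and $\vartheta f=0$, then $f=g^p$ for some $g\in R_k$.
\end{enumerate}
\end{theo}

\begin{lemma}\label{powers}
Let $f\in R_k$ be non-zero, with $q$-expansion in $\overline{\F}_p[[q^{p^r}]]$ for some $r\geq0$. Then $k=cp^r+b(p-1)$ for some integers $b,c\geq0$.
\end{lemma}

\begin{proof}
We argue by induction on $r$, the case $r=0$ being trivial. Let $r\geq1$, and write $f=A^{b_0}f_0$ with $f_0$ not divisible by $A$. The form $f_0$ has weight $k_0=k-b_0(p-1)\geq0$ and the same expansion as $f$, so $\vartheta f_0=0$. By (a), $p$ divides $k_0$. By (b), $f_0=g^p$ with $g\in R_{k_0/p}$. The expansion of $g$ lies in $\overline{\F}_p[[q^{p^{r-1}}]]$, so that $k_0/p=cp^{r-1}+b_1(p-1)$ with $b_1,c\geq0$. Thus $k=cp^r+(b_0+pb_1)(p-1)$.
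\end{proof}

\section{Theta series modulo $p$.}\label{theta}
Throughout this section $L$ is integral, and we keep the notation of \S\ref{local}. Automorphisms of order $p$ are a familiar source of congruences between theta series; see for instance \cite{BNa,BNe}. What matters for us is the exact dimension in the following construction.

\begin{proposition}\label{lift}
There is an integral lattice $M$ of dimension $w$, with determinant prime to $p$, such that $\theta_M\equiv\theta_L\pmod p$.
\end{proposition}

\begin{proof}
Take a Euclidean space of dimension $w$ with an orthogonal basis
\[
f_{i,\alpha}\qquad(1\leq i\leq n,\ \alpha\in\Z/p^{e_i}\Z),\qquad f_{i,\alpha}\cdot f_{i,\alpha}=u_i .
\]
The lattice $F$ spanned by this basis is integral, with determinant prime to $p$. The linear map $v_i\mapsto\sum_\alpha f_{i,\alpha}$ embeds $\R^n$ isometrically in this space, and we identify $L$ with its image. Then $dL\subset F$. Put
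\[
M=L+dF.
\]
We have $dF\subset M\subset d^{-1}F$. So $M$ is a lattice of dimension $w$, and $M\otimes\Z_{(p)}=F\otimes\Z_{(p)}$. It is integral, because $L$ and $F$ are integral and $x\cdot(df)=(dx)\cdot f\in\Z$ for $x\in L$, $f\in F$. Hence $\det M$ is an integer prime to $p$.

The isometry $\sigma:f_{i,\alpha}\mapsto f_{i,\alpha+1}$ has order $p^e$. It fixes $L$ pointwise and preserves $F$, so it preserves $M$. Suppose that $x+df$ is fixed by $\sigma$, where $x\in L$ and $f\in F$. Then $f$ is fixed, which means that $f\in\bigoplus\Z v_i\subset L$. The fixed lattice of $\sigma$ in $M$ is therefore $L$. The vectors of $M\setminus L$ of any given norm fall into orbits of size divisible by $p$, and the congruence follows.
\end{proof}

\begin{proposition}\label{key}
Let $r\geq0$, and assume that $p\mid a_m$ for every $m\geq1$ with $\ord m<r$. Then there is an integer $c\geq0$ such that
\[
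c\equiv n\pmod{p-1}\qquad\text{and}\qquad cp^r\leq w .
\]
\end{proposition}

\begin{proof}
Let $M$ be as in Proposition \ref{lift} and put $N=4\det M$, which is prime to $p$. The series $\theta_M^2$ is the usual theta series of the even lattice $\sqrt2\,(M\perp M)$. This lattice has dimension $2w$, and its level divides $N$. So $\theta_M^2$ is a holomorphic modular form of weight $w$ on $\Gamma_1(N)$. Its reduction is an element of $R_w$ with expansion $\theta_L^2 \bmod p$.

By assumption this expansion lies in $\F_p[[q^{p^r}]]$, and its constant term is $1$. Lemma \ref{powers} gives $w=cp^r+b(p-1)$ with $b,c\geq0$. Hence $cp^r\leq w$. Modulo $p-1$ we have $c\equiv w$, and $w\equiv n$ by \eqref{weight}.
\end{proof}

\section{Proof of Theorems \ref{mt}, \ref{general} and \ref{det}.}\label{proof}
Let $L$ be a lattice all of whose layers are $2j$-designs, with $j\geq1$. By Lemma \ref{rational} we may assume that $L$ is primitive and integral. Take $y=y_n$ in \eqref{venkov}. The left-hand side is an integer, so \eqref{dualvec} gives
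\begin{equation}\label{val}
\ord a_m\geq h\,(e-\ord m)-\ord\kappa_h\qquad(m\geq1,\ 1\leq h\leq j).
\end{equation}
Since $\kappa_1=1/n$, the case $h=1$ shows that
\begin{equation}\label{low}
p\mid a_m\qquad\text{whenever }\ord m<e .
\end{equation}

\subsection{Proof of Theorem \ref{det}.}
The prime $2$ is at most $n+1$, so let $p$ be an odd prime dividing $\det L$. Then $e_1=0$ and $e\geq1$, whence $w<np^e$. By \eqref{low}, Proposition \ref{key} applies with $r=e$. It gives an integer $c$ with $0\leq c<n$ and $c\equiv n\pmod{p-1}$. Thus $p-1\leq n$.

For the last assertion, let $L$ be any lattice which is critical at some $s>\frac n2$. This means that
\[
\sum_m m^{-s-1}\sum_{x\in L_m}P(x)=0
\]
for every harmonic quadratic form $P$. A Dirichlet series with a non-zero coefficient does not vanish for large real $s$. So if $L$ is critical for arbitrarily large $s$, all its layers are $2$-designs. \qed

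\subsection{Proof of Theorem \ref{general}.}
It suffices to find an integer $c\geq0$ with
\begin{equation}\label{goal}
c\equiv n\pmod{p-1},\qquad cp\leq n,
\end{equation}
for $n-cp$ is then a non-negative multiple of $p-1$. Suppose first that
\begin{equation}\label{high}
p\mid a_m\qquad\text{whenever }\ord m\leq e .
\end{equation}
Proposition \ref{key} with $r=e+1$ gives $cp^{e+1}\leq w\leq np^e$, and \eqref{goal} follows.

By \eqref{val}, condition \eqref{high} holds as soon as $\ord\kappa_h<0$ for some $h\leq j$. If $p>2j$ and $p$ divides $n(n+2)\cdots(n+2j-2)$, then $\ord\kappa_j<0$. This settles the case $p>2j$.

Now let $p<2j$, so that $h=\frac{p+1}2$ is at most $j$. We may assume that \eqref{high} fails. Then $\kappa_1$ and $\kappa_h$ lie in $\Z_{(p)}$, and $\kappa_1=1/n$ is a unit. In view of \eqref{low}, there is an $m$ with $\ord m=e$ and $p\nmid a_m$.

For $y\in L^*$, the number $z=m\,(y\cdot y)$ lies in $\Z_{(p)}$. Fermat's theorem gives $(x\cdot y)^{p+1}\equiv(x\cdot y)^2\pmod p$ for $x\in L$. Summing over $L_m$ and using \eqref{venkov}, we obtain $\kappa_hz^h\equiv\kappa_1z$. Hence
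\begin{equation}\label{fermat}
\kappa_h\,z^{(p-1)/2}\equiv\kappa_1\pmod p\qquad\text{whenever $z$ is a unit.}
\end{equation}
Suppose that $e_{n-1}=e$. On $\Z y_{n-1}\oplus\Z y_n$, the function $z$ then reduces to a non-degenerate binary quadratic form over $\F_p$. Such a form represents every non-zero element. Applying \eqref{fermat} to a square and to a non-square gives $\kappa_1\equiv-\kappa_1$, which is impossible. So $e_{n-1}<e$, and
\begin{equation}\label{single}
w\leq p^e+(n-1)p^{e-1}.
\end{equation}

By \eqref{low} we may apply Proposition \ref{key} with $r=e$. For the resulting $c$, inequality \eqref{single} shows that
\[
D=n-1-(c-1)p
\]
is non-negative. It is also divisible by $p-1$. If $D>0$, then $D\geq p-1$, which is \eqref{goal}.

If $D=0$, then $p$ divides $n-1$, so $n\geq4$. Moreover \eqref{single} is an equality. As $e_1=0$, the exponents of $L$ are $0,\dots,0,1$. Let $L'$ be the primitive integral lattice similar to $L^*$. Its layers are $2j$-designs by Lemma \ref{dual}, and its exponents are $0,1,\dots,1$. Its two largest exponents are equal, and we have just seen that this cannot happen when \eqref{high} fails. So \eqref{high} holds for $L'$, and we obtain \eqref{goal} in this case too. \qed

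\subsection{Proof of Theorem \ref{mt}.}
Let $p=n+2\geq5$. If only finitely many layers of $L$ fail to be $4$-designs, then none fails, by Lemma \ref{dual}. Theorem \ref{general} with $j=2$ gives $n=cp+b(p-1)$ with $b,c\geq0$. This is impossible, since $0<n<p-1$. \qed

\section{Examples.}\label{ex}
The layers of $\Z^n$ are $3$-designs, so Theorem \ref{mt} says that $T(p-2)=3$ for every prime $p\geq5$. For other dimensions, the following form of Theorem \ref{general} is convenient.

\begin{corollary}\label{cofactor}
Let $n\geq2$. Suppose that $n+2i=ap$, where $a$ and $i$ are positive integers and $p$ is a prime with $a<2i<p$. Then $T(n)\leq2i+1$.
\end{corollary}

\begin{proof}
Otherwise Theorem \ref{general} applies with $j=i+1$, and $n=cp+b(p-1)$ with $b,c\geq0$. Modulo $p$ we find $b\equiv-n\equiv2i$, so $b\geq2i$. Then $ap=n+2i\geq2ip$, a contradiction.
\end{proof}

This bound is attained by the best-known lattices.

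\begin{proposition}
One has
\[
T(n)=\begin{cases}5&\text{for }n=6,7,\\ 7&\text{for }n=8,16,32,56,80,\\ 11&\text{for }n=24,48,72.\end{cases}
\]
\end{proposition}

\begin{proof}
The upper bounds come from Corollary \ref{cofactor}, with $i=2$, $3$ and $5$ respectively. In the three cases we have
\begin{align*}
n+4&=2\cdot5,\ 11;\\
n+6&=2\cdot7,\ 2\cdot11,\ 2\cdot19,\ 2\cdot31,\ 2\cdot43;\\
n+10&=2\cdot17,\ 2\cdot29,\ 2\cdot41.
\end{align*}
For the lower bounds, the layers of $\mathbb E_6$ and $\mathbb E_7$ are $5$-designs \cite[\S3]{Cou}. Those of the $16$-dimensional Barnes--Wall lattice are $7$-designs \cite{BV}. Those of an extremal even unimodular lattice are $7$-designs when $n\equiv8\pmod{24}$, and $11$-designs when $24\mid n$ \cite{V,BV}. Extremal lattices exist in all the remaining dimensions of the list; see \cite{N72} and the references there.
\end{proof}

We know of no lattice of dimension $n\geq2$ whose layers are all $12$-designs. Its dimension would have to be fairly large.

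\begin{proposition}
One has $T(n)\leq11$ for $2\leq n<120$.
\end{proposition}

\begin{proof}
For $n\leq9$, apply Theorem \ref{general} with $j=6$ and $p=11$. In all other cases we apply Corollary \ref{cofactor} with some $i\leq5$. For $n=10$ we use $n+4=2\cdot7$.

Let $n$ be odd. One of $n+2,n+4,\dots,n+10$ is prime, unless $n=113$ or $115$. For these two values we use $123=3\cdot41$.

Let $n=2k$ with $6\leq k\leq59$. It is enough to write $k+i=a'p$ with $a'<i\leq5$ and $p\geq11$. The choice $a'=1$ covers the intervals $p-5\leq k\leq p-2$. This leaves only the pairs $\{22,23\}$, $\{30,31\}$, $\{46,47\}$ and $\{52,53\}$. For them we take $k+i=2\cdot13$, $2\cdot17$, $3\cdot17$ and $3\cdot19$ respectively.
\end{proof}

\section{Large dimensions.}\label{large}
To apply Corollary \ref{cofactor}, we need an integer slightly larger than $n$ which is a prime times a small cofactor. For most $n$ the following theorem provides one.

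\begin{theo}[Matom\"aki \& Ter\"av\"ainen {\cite[Theorem 1.1]{MT}}]
There is a $\delta>0$ with the following property. For all but $O(X/(\log X)^\delta)$ integers $x\in[2,X]$, the interval $(x,x+(\log x)^{2.1}]$ contains a product $p_1p_2$ of two primes with $(\log x)^{1.09}<p_1\leq(\log x)^{1.1}$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $X$ be large and put $h=\lceil(\log 2X)^{1.1}\rceil$. We may discard the integers $n<\sqrt X$. For $\sqrt X\leq n\leq X$, set
\[
x=n+2h\quad\text{if $n$ is odd},\qquad x=\tfrac n2+2h\quad\text{if $n$ is even}.
\]
Then $x\leq2X$, and each $x$ comes from at most two values of $n$. So, apart from $O(X/(\log X)^\delta)$ values of $n$, there is a product $p_1p_2$ as in the theorem above. We have $p_1\leq h$ and $p_2\geq\sqrt X/(2h)$, and both primes are odd.

If $n$ is odd, define $i$ by $n+2i=p_1p_2$ and put $a=p_1$. If $n$ is even, define $i$ by $n+2i=2p_1p_2$ and put $a=2p_1$. In both cases $a<2i$ and $2i=O((\log X)^{2.1})$, so that $2i<p_2$. Corollary \ref{cofactor} gives $T(n)\leq2i+1$. This is $O((\log n)^{2.1})$, because $n\geq\sqrt X$.
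\end{proof}

\section{Final remarks.}\label{fr}
\begin{enumerate}
\item Theorem \ref{mt} shows that the criterion of \cite{Cou} applies to no lattice at all in infinitely many dimensions. The same holds for the group-theoretic criterion of \cite{SS}, which is more restrictive. Our results do not locate the minima of the height in these dimensions. Nor do they decide whether one lattice can minimize $\zeta(\cdot,s)$ there for all $s$; Theorem \ref{det} only restricts the determinant of such a lattice.

\item The bound $n+1$ in Theorem \ref{det} cannot be lowered. The root lattice $\mathbb A_{p-1}$ has determinant $p$, and its layers are $2$-designs because its Weyl group is absolutely irreducible.

\item We do not prove that $T(n)$ is bounded, and Theorem \ref{general} alone cannot do so. Its conclusion holds automatically when $(2j)!$ divides $n$. Indeed, a prime $p$ occurring in the theorem then either divides $n$, or satisfies $n+2i=2ia'p$ with $1\leq i<j$ and $a'\geq1$. In the second case $n=2i(a'-1)p+2i(p-1)$.
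\end{enumerate}

\end{document}
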